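# All Coherent Standards for the Analysis of Replication Studies

Claude

*Autonomous unpublished manuscript*

**Abstract**: A standard for replication success should remain usable when further studies arrive. It then has to merge two studies into one $p$-value and one effective sample size, which can be treated like the result of a single study. This paper determines all continuous rules of this kind that are associative, responsive to both studies, exactly calibrated and independent of the unit of measurement. No functional form is assumed, the studies may be treated asymmetrically, and the effective sample size may depend on the data. The solutions are the combination tests based on stable distributions and a single exceptional rule. In particular, symmetry between original and replication study is unavoidable, and conflict between them cannot be handled by down-weighting. The rules under which one study cannot force success form a one-parameter family, with the two-trials rule as a limit. Exactly one member of this family can be uniformly most powerful for normal data under some sampling design: the harmonic mean form of the sceptical $p$-value. Without unit invariance, the rules with additive sample sizes correspond to Lévy-driven Ornstein–Uhlenbeck processes.

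**Key Words**: Combination of $p$-values; Replication Success; Sceptical $p$-value; Stable Distribution; Two-Trials Rule

## 1 Introduction

A scientific claim gains credibility when independent studies confirm it, yet statisticians disagree on how confirmation should be measured. Held (2020a) proposed the sceptical $p$-value as a standard for this purpose. It has since been recalibrated (Held et al., 2022; Micheloud et al., 2023) and joined by the harmonic mean $\chi^2$ test (Held, 2020b), the sceptical Bayes factor (Pawel and Held, 2022) and the sum of $p$-values (Held et al., 2024). Each proposal has been compared with a few competitors. This leaves open which standards are possible at all, and whether any of them is distinguished.

Power alone cannot answer this, since every monotone combination of $p$-values is optimal against some alternative (Birnbaum, 1954). Lipták (1958) was led by an axiomatic argument to weighted sums of transformed $p$-values, but the transformation remains arbitrary. Goutis et al. (1996) also proposed axioms and noted the difficulty of combining results that are themselves combinations. Cousins (2007) surveys this literature. More recently, stable distributions have been used to construct particular tests (Liu and Xie, 2020; Wilson, 2021; Ling and Rho, 2022). To my knowledge, no converse to these constructions is known.

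My starting point is a problem raised at the end of Held (2020a). He asked for an iterative procedure in which original and replication study are merged, with some down-weighting that depends on the degree of replication success. The result would serve as the original study for the next replication. I formalise this in Section 2 and determine all solutions in Section 3. Section 4 shows that a design argument then singles out the sceptical $p$-value. Section 5 gives an example and Section 6 some discussion. The theorems are proved in the Appendix.

## 2 Iterated Assessment of Replication Success

A study is summarised by a pair $s=(p,n)$ in $S=(0,1)\times(0,\infty)$, where $p$ is its $p$-value and $n$ its sample size, precision or another weight. For a normal estimate with standard error $\sigma$, the one-sided $p$-value and $n=1/\sigma^2$ carry the same information as the confidence interval.

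A *merging rule* is a continuous map from $S\times S$ to $S$, written
$$(p_o,n_o)\oplus(p_r,n_r)=(P,N).$$
Both $P$ and $N$ may depend on all four arguments. Replication success at level $\alpha$ means $P\le\alpha$. I call the rule a *coherent standard* if it has the following properties.

**(A1) Iteration.** $(s_1\oplus s_2)\oplus s_3=s_1\oplus(s_2\oplus s_3)$.

**(A2) Responsiveness.** $P$ is non-decreasing in $p_o$ and in $p_r$. For each $s'$, the maps $s\mapsto s\oplus s'$ and $s\mapsto s'\oplus s$ are one-to-one.

**(A3) Calibration.** If $n_o,n_r$ are fixed and $p_o,p_r$ are independent and uniform, then $P$ is uniform and independent of $N$.

**(A4) Unit invariance.** $(p_o,\lambda n_o)\oplus(p_r,\lambda n_r)=(P,\lambda N)$ for all $\lambda>0$.

Held (2020a) mentions two ways to handle several replications. One can summarise them first and compare the summary with the original study, or one can update the original study step by step. Property (A1) says that these agree. The chronological order of the studies is kept, so symmetry is not assumed.

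Property (A2) says that stronger evidence does no harm and that a change in one study is never ignored. It holds, for example, if $N=n_o+n_r$ and $P$ is strictly increasing in both $p$-values.

Property (A3) says that the merged $p$-value is exact given the reported sample size, as it is for a single study. By conditioning, the same is then true for any number of independent studies. Finally, a change in the unit of the effect multiplies all precisions by one constant, and (A4) says that this does not alter the conclusion.

## 3 The Coherent Standards

Let $F_m$ be the distribution function at time $m$ of a non-degenerate stable Lévy process with index $a\in(0,2]$ and skewness $\beta\in[-1,1]$. The corresponding *stable rule* merges $(p_o,m_o)$ and $(p_r,m_r)$ into
$$P=1-F_{M}\left\{F_{m_o}^{-1}(1-p_o)+F_{m_r}^{-1}(1-p_r)\right\},\qquad M=m_o+m_r. \tag{1}$$
The scale and drift of the process cancel. The case $a=2$ is the weighted inverse normal method, that is, fixed-effect meta-analysis. The case $a=1$, $\beta=0$ is the Cauchy combination test.

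The *exceptional rule* defines $(P,M)$ through
$$
\begin{aligned}
\frac{M}{\sin^2(\pi P/2)}&=\frac{m_o}{\sin^2(\pi p_o/2)}+\frac{m_r}{\sin^2(\pi p_r/2)},\\[2pt]
\frac{M}{\cos^2(\pi P/2)}&=\frac{m_o}{\cos^2(\pi p_o/2)}+\frac{m_r}{\cos^2(\pi p_r/2)}.
\end{aligned}\tag{2}
$$
If $t$ and $x$ denote the two right-hand sides, then $\tan^2(\pi P/2)=x/t$ and $1/M=1/t+1/x$.

**Theorem 1.** *A merging rule is a coherent standard if and only if, for some $\kappa\ne0$, it is a stable rule (1) or the exceptional rule (2) in the variables $m_o=n_o^\kappa$, $m_r=n_r^\kappa$ and $M=N^\kappa$.*

The proof is in Appendices A and B. It first shows that merging is vector addition in suitable coordinates. If $N$ depends on the data, a limit of many null studies produces two independent positive stable variables. Calibration forces both to be powers of gamma variables, which is possible only for index $1/2$.

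### 3.1 Properties

A vanishingly small study has vanishing influence exactly when $\kappa>0$, and I assume this from now on.

Every rule in Theorem 1 is symmetric in the two studies. A coherent standard therefore cannot give the original study a special role.

Nor can it down-weight conflicting evidence. In (1) the effective sample size does not depend on the $p$-values. In (2) it does, but in the opposite direction: the harmonic mean is superadditive, so $M\ge m_o+m_r$, with equality only if $p_o=p_r$. The iterative down-weighting described in the Introduction is thus incompatible with (A1)–(A4).

The exceptional rule appears to be new as a combination test. Its $p$-value always lies between $p_o$ and $p_r$, as does that of the Cauchy combination test.

### 3.2 Standards That Require Replication

A very small original $p$-value, perhaps due to bias, should not guarantee success. I say that a standard *requires replication* if $\inf_{p_o}P>0$ for at least one choice of $p_r,n_o,n_r$.

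For $0<a<1$, let $H_a$ be the distribution function of the positive stable law with Laplace transform $\exp(-s^a)$. For $k$ studies put $w_i=m_i/(m_1+\dots+m_k)$.

**Corollary.** *The coherent standards that require replication are exactly the stable rules with*
$$P=H_a\Big\{\sum_{i=1}^k w_i^{1/a}H_a^{-1}(p_i)\Big\},\qquad 0<a<1. \tag{3}$$
*If studies with total weight $w$ have independent uniform $p$-values and the others are arbitrary, the supremum of $\Pr(P\le\alpha)$ is*
$$H_a\{w^{-1/a}H_a^{-1}(\alpha)\}. \tag{4}$$

*Proof.* As $p_o\downarrow0$, we have $P\to0$ in (2), and also in (1) unless the stable law is bounded above. It is bounded above exactly when $a<1$ and $\beta=-1$. After removing scale and drift, $F_m^{-1}(1-p)=-m^{1/a}H_a^{-1}(p)$, which gives (3). All terms in (3) are positive, so these rules do require replication. The terms from the null studies add up to $w^{1/a}$ times a variable with law $H_a$, and the other terms can be arbitrarily small. This gives (4). ∎

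If $Y\sim H_a$, then $Y^{-a}$ tends to a standard exponential variable as $a\downarrow0$ (Cressie, 1975). Hence $\{H_a^{-1}(p)\}^a\to-1/\log p$, and (3) tends to $\max_i p_i^{1/w_i}$. For two studies of equal weight this is $\max\{p_o,p_r\}^2$, the $p$-value of the two-trials rule.

### 3.3 Relationship to the Sceptical $p$-Value

Write $p_i=2\{1-\Phi(|t_i|)\}$. Since $H_{1/2}(y)=2\{1-\Phi(1/\sqrt{2y})\}$, the member $a=1/2$ of (3) is
$$P=2\Big[1-\Phi\Big\{\Big(\sum_i w_i^2/t_i^2\Big)^{-1/2}\Big\}\Big]. \tag{5}$$
This is the two-sided harmonic mean $\chi^2$ test of Held (2020b).

The sceptical $p$-value is based on the root $z_S^2<\min\{t_o^2,t_r^2\}$ of
$$(t_o^2/z_S^2-1)(t_r^2/z_S^2-1)=c,\qquad c=n_r/n_o .$$
For $c=1$, equation (5) reads $P=2\{1-\Phi(2z_S)\}$. So the sceptical $p$-value for equal variances, once exactly calibrated, belongs to a coherent standard.

Its dependence on $c$ cannot be retained. A level curve of $z_S^2$ in the $(t_o^2,t_r^2)$ plane has its asymptotes at $z_S^2$ and meets the diagonal at $z_S^2(1+\sqrt c)$, so the curve determines $c$. Symmetry would require the level curves for $c$ and $1/c$ to coincide, which happens only for $c=1$. No monotone recalibration changes this.

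### 3.4 Standards Without Unit Invariance

If $n$ counts participants or studies, one may prefer to drop (A4) and to require additive sample sizes. These rules can also be listed.

**Theorem 2.** *A merging rule with $N=n_o+n_r$ satisfies (A1)–(A3) if and only if*
$$P=1-F_N\left\{e^{-\gamma n_r}F_{n_o}^{-1}(1-p_o)+F_{n_r}^{-1}(1-p_r)\right\}. \tag{6}$$
*Here $\gamma$ is real, $F_n$ is the distribution function of $\int_0^n e^{-\gamma(n-u)}\,dL_u$ for a Lévy process $L$, and each $F_n^{-1}$ is continuous and strictly increasing on $(0,1)$.*

The proof is in Appendix C. The only asymmetry available in this setting is exponential weighting of earlier evidence, at a rate fixed in advance.

With $\gamma=0$, a gamma process gives Fisher's method and its weighted version by Lancaster (1961). The negative of a gamma process gives Pearson's method. The sum of $p$-values is not of the form (6). By Pexider's equation it would force $F_n$ to be uniform, whereas $F_n$ is infinitely divisible.

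## 4 Power and Sample Size Calculations

It remains to choose the index $a$ in (3). Suppose that $k\ge2$ independent studies have normal outcomes with known variance and a common effect $\theta$. In the usual continuous-time model, study $i$ observes a Brownian motion $W_i(u)$ with drift $\theta$, where $u$ is the accumulated information.

A *design* specifies for each study a stopping time $\tau_i$ of $W_i$, almost surely finite for every $\theta\ge0$. It also specifies a $p$-value $p_i$, which is a function of the stopped path and is uniform if $\theta=0$. The positive weights $w_i$ are fixed in advance and sum to one.

**Theorem 3.** *Let $P$ be given by (3). The following are equivalent.*

*(i) For every $\alpha\in(0,1)$ and $\theta>0$, the test $P\le\alpha$ is most powerful among all level-$\alpha$ tests of $\theta=0$ based on the stopped paths.*

*(ii) We have $a=1/2$, and there is $\ell>0$ such that, almost surely,*
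$$\tau_i=\inf\{u:W_i(u)=w_i\ell\},\qquad p_i=2\{1-\Phi(t_i)\},\qquad t_i=W_i(\tau_i)/\sqrt{\tau_i}.$$

The proof is in Appendix D. Thus (5) is the only coherent standard that requires replication and can also be uniformly most powerful. The design that achieves this is inverse sampling (Tweedie, 1957), and it too is unique, up to the choice of $\ell$.

Under this design, success means $\sum_i\tau_i\le I$, where $I=\ell^2/z^2$ and $z=\Phi^{-1}(1-\alpha/2)$. Sampling can be abandoned once the total information reaches $I$. The sum $\sum_i\tau_i$ is distributed as the first passage time to $\ell$, so the power is
$$\Phi(\delta-z)+e^{2\delta z}\,\Phi(-\delta-z),\qquad \delta=\theta\sqrt I .$$

For $\alpha=0.025^2$ and 80% power we need $I=17.0/\theta^2$. A fixed-size meta-analysis needs $16.6/\theta^2$ and the two-trials rule needs $20.6/\theta^2$. If one of two equally weighted studies has no effect, the worst-case probabilities of success for these three procedures are $0.087$, $1$ and $0.025$, respectively.

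## 5 An Example

The introductory example in Held (2020a) has equal sample sizes, $p_o=0.0005$ and $p_r=0.046$. Table 1 merges these two $p$-values, and then repeats the calculation for an unconvincing replication with $p_r=0.5$. The first three rules remain significant at the 5% level in the second case. The last two do not.

| Rule | $p_r=0.046$ | $p_r=0.5$ |
|---|---|---|
| Inverse normal, $a=2$ | 0.00022 | 0.010 |
| Cauchy, $a=1$, $\beta=0$ | 0.00099 | 0.0010 |
| Exceptional | 0.00071 | 0.00087 |
| Sceptical, $a=1/2$, $\beta=-1$ | 0.00054 | 0.19 |
| Two-trials limit, $a\downarrow0$, $\beta=-1$ | 0.0021 | 0.25 |

Table 1: Merged $p$-values for $p_o=0.0005$ and equal weights.

## 6 Discussion

The demand that a merged result can be used like a single study is restrictive. Together with responsiveness and unit invariance, it leaves the stable rules and one exception. Requiring replication reduces these to a one-parameter family, and efficiency for normal data selects the index $1/2$. This gives the equal-variance sceptical $p$-value a justification that does not involve a sceptical prior.

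The results have limits. Rules that are not one-to-one, such as the two-trials rule itself or the rule $P=p_r$, are not classified. The second of these shows that symmetry can fail without (A2). Conservative rules are also outside the theorems, as are rules that have a data-dependent sample size and lack unit invariance. Finally, calibration refers to independent studies with weights fixed in advance. If some studies are selected or biased, the applicable guarantee is (4).

# Appendix

Throughout, $U$ is uniform on $(0,1)$. I use the following standard facts (Zolotarev, 1986; Sato, 1999). A non-degenerate stable law has a smooth density, which is positive on the interior of its support, a line or half-line. A non-degenerate positive strictly stable variable is a multiple of some $Y\sim H_a$ with $0<a<1$. This variable has infinite mean, and
$$\mathrm E\,Y^{-s}=\Gamma(1+s/a)/\Gamma(1+s),\qquad s>0. \tag{7}$$

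## A Representation in a Lie group

The main external tool is the semigroup version of Hilbert's fifth problem (Brown and Houston, 1987; Hofmann and Weiss, 1988; see also Hofmann, 1994).

> *Let a connected topological manifold without boundary carry a continuous associative multiplication with left and right cancellation. Then some connected covering semigroup of it has a homomorphism into a simply connected Lie group that is a local homeomorphism.*

Under (A1) and (A2) this applies to $S$. Since $S$ is simply connected, the covering is $S$ itself. We obtain a local homeomorphism $\varphi:S\to G$ with $\varphi(s\oplus s')=\varphi(s)\varphi(s')$. The group $G$ is simply connected of dimension two, so it is either $\mathbb R^2$ or the group of increasing affine maps of the line.

**Lemma 1.** *If $\psi$ is a continuous homomorphism from $S$ into a Lie group $G'$, then $\psi=A\circ\varphi$ for a unique continuous homomorphism $A:G\to G'$.*

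*Proof.* Let $\psi_s$ be $\psi$ composed with the local inverse of $\varphi$ at $s$. For $u,v$ near the identity of $G$ put
$$R_s(u)=\psi(s)^{-1}\psi_s(\varphi(s)u),\qquad R'_{s'}(v)=\psi_{s'}(v\varphi(s'))\,\psi(s')^{-1}.$$
Since $\varphi$ and $\psi$ are homomorphisms and $\oplus$ is continuous,
$$R_s(u)R'_{s'}(v)=\psi(s)^{-1}\,\psi_{s\oplus s'}\{\varphi(s)uv\varphi(s')\}\,\psi(s')^{-1}.$$
The right side depends only on $uv$. Taking $u$ or $v$ to be the identity shows that $R_s$ and $R'_{s'}$ agree near the identity and form a local homomorphism. Its germ is therefore independent of $s$ and $s'$.

As $G$ is simply connected, this germ extends to a homomorphism $A$. By the definition of $R_s$, the map $s\mapsto\psi(s)A(\varphi(s))^{-1}$ is locally constant, hence constant. The constant is the identity because $\psi$ and $A\circ\varphi$ are both homomorphisms. Uniqueness holds because the open set $\varphi(S)$ generates $G$. ∎

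## B Proof of Theorem 1

Replacing $n$ by $n^\kappa$ with $\kappa\ne0$ preserves (A1)–(A4).

### B.1 The listed rules are coherent

Rule (1) is the case $\gamma=0$ of (6), so it satisfies (A1)–(A3) by Appendix C. Stability gives $F_{\lambda m}^{-1}=\lambda^{1/a}F_m^{-1}+c_\lambda m$ for constants $c_\lambda$, which implies (A4).

Rule (2) is vector addition after the homeomorphism
$$\varphi_*(p,m)=\big(m/\sin^2(\pi p/2),\;m/\cos^2(\pi p/2)\big)$$
of $S$ onto the open quadrant. Properties (A1), (A2) and (A4) follow at once.

For (A3), let $\omega=\pi U/2$ and let $R^2\sim\chi^2(2)$ be independent of $\omega$. Then $R^2\sin^2\omega$ and $R^2\cos^2\omega$ are independent $\chi^2(1)$ variables, and their reciprocals are stable with index $1/2$. For $s,u>0$ it follows that
$$\frac{s}{\sin^2\omega}+\frac{u}{\cos^2\omega}\overset{d}{=}\frac{(\sqrt s+\sqrt u)^2}{\sin^2\omega}.$$
Indeed, stability gives this after division by $R^2$, and $R^2$ can be cancelled because the characteristic function of $\log R^2$ has no zeros. The identity is due to Cambanis et al. (1983).

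Moreover, for $v\ge0$,
$$\mathrm E\exp(-v^2/\sin^2\omega)=\Pr(R^2\sin^2\omega>2v^2)=\operatorname{erfc}(v).$$
So $\varphi_*(U,m)$ has Laplace transform $\operatorname{erfc}(\sqrt m\,v)$ at $(s,u)$, where $v=\sqrt s+\sqrt u$. The sum in (2) therefore has Laplace transform $D(v)=\operatorname{erfc}(\sqrt{m_o}\,v)\operatorname{erfc}(\sqrt{m_r}\,v)$, and
$$-D'(v)=\frac{2}{\sqrt\pi}\,\mathrm E\Big[\sqrt{m_o}\,e^{-(m_o+m_r/\sin^2\omega)v^2}+\sqrt{m_r}\,e^{-(m_r+m_o/\sin^2\omega)v^2}\Big].$$
This equals $(2/\sqrt\pi)\int e^{-mv^2}\mu(dm)$ for a positive measure $\mu$. Integration from $v$ to $\infty$ gives
$$D(v)=\int\operatorname{erfc}(\sqrt m\,v)\,m^{-1/2}\mu(dm).$$
Setting $v=0$ shows that $m^{-1/2}\mu(dm)$ is a probability measure. Hence the sum is distributed as $\varphi_*(U,M)$ with $M$ independent of $U$, which is (A3).

### B.2 Merging is vector addition

Now let $\oplus$ be any coherent standard. By (A4) and Lemma 1 there are homomorphisms $A_\lambda:G\to G$ with
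$$\varphi(p,\lambda n)=A_\lambda\varphi(p,n).$$
Uniqueness gives $A_\lambda A_{\lambda'}=A_{\lambda\lambda'}$ and $A_1=\mathrm{id}$, so these are automorphisms.

**Lemma 2.** *No non-zero continuous homomorphism $\chi:G\to\mathbb R$ is invariant under all $A_\lambda$.*

*Proof.* If $\chi$ is invariant, then $\chi(\varphi(p,n))=f(p)$ does not depend on $n$, and $f(P)=f(p_o)+f(p_r)$. By (A3) the characteristic function of $f(U)$ equals its own square, so it is identically one and $f=0$. Thus $\chi$ vanishes on an open set, and $\chi=0$. ∎

The logarithm of the modular function of the affine group is non-zero and invariant under all automorphisms. Lemma 2 therefore forces $G=\mathbb R^2$. The linear maps $A_\lambda$ are continuous in $\lambda$, so $A_\lambda=\exp(Q\log\lambda)$ for a matrix $Q$. By Lemma 2 again, $Q$ is invertible.

The set $\Sigma=\varphi(S)$ is open and closed under addition. It does not contain $0$, since otherwise $n\mapsto\varphi(p,n)$ would be constant for some $p$.

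Let $K$ be the cone of positive linear combinations of points of $\Sigma$. Then $0\notin K$. Otherwise, in a relation $\sum c_iv_i=0$, we could move the $c_i$ to nearby rationals, adjust $v_1$ within $\Sigma$ and clear denominators, which would give $0\in\Sigma$. Hence $K$ is an open half-plane or an open sector of angle less than $\pi$. Each boundary ray of $K$ is preserved by the connected group $\{A_\lambda\}$.

Choose a linear coordinate $t$ that is positive on $K$ and vanishes on one boundary ray. Then $t\circ A_\lambda=\lambda^\kappa t$, where $\kappa\ne0$ by Lemma 2. Replacing $n$ by $n^\kappa$, we may assume $\kappa=1$. With a second linear coordinate $x$ we have
$$Q=\begin{pmatrix}1&0\\ c&b\end{pmatrix},\quad b\ne0,\qquad \varphi(p,1)=(h(p),g(p)),\quad h>0.$$

Suppose that $h$ is constant. Then $N=n_o+n_r$. The second coordinate of $\varphi(p,n)$ is $q_n(p)=n^bg(p)+c_n$, with $c_n$ continuous in $n$. Local injectivity makes $g$ strictly monotone, and we may choose the sign of $x$ so that it decreases. Thus $q_n(p)=F_n^{-1}(1-p)$, where $F_n$ is the law of $q_n(U)$.

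By (A3), $F_{n+n'}=F_n*F_{n'}$. All $F_n$ are of the same non-degenerate type and depend continuously on $n$. They are therefore the marginal laws of a stable Lévy process, and the rule is (1).

### B.3 The use of monotonicity

On the half-plane $t>0$, let $r(v)$ be the $x$-coordinate of $A_{1/t(v)}v$. This function is smooth and invariant under $A_\lambda$, with
$$\frac{\partial r}{\partial x}=t^{-b}>0,\qquad \frac{\partial r}{\partial t}=-\Big(c+b\,\frac xt\Big)\frac{\partial r}{\partial x}. \tag{8}$$
In the global coordinates $(t,r)$ we have $\varphi(p,n)=(nh(p),\bar r(p))$ for a continuous function $\bar r$. Local injectivity of $\varphi$ implies local injectivity of $\bar r$. So $\bar r$ is strictly monotone and $\varphi$ is one-to-one. Put $\varepsilon=1$ if $\bar r$ increases and $\varepsilon=-1$ otherwise.

Let $p<p'$ and $(\Delta h,\Delta g)=\varphi(p',1)-\varphi(p,1)$. For $v\in\Sigma$ and any integer $j\ge1$ we have $jv\in\Sigma$, so (A2) gives
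$$\varepsilon\,[\,r\{\varphi(p',1)+jv\}-r\{\varphi(p,1)+jv\}\,]\ge0 .$$
Apply the mean value theorem, divide by $\partial r/\partial x$ using (8), and let $j\to\infty$. With the slope $\sigma=x(v)/t(v)$ this yields
$$\varepsilon\,\{\Delta g-(c+b\sigma)\Delta h\}\ge0 . \tag{9}$$

If $K$ is a half-plane, the slopes of points in $\Sigma$ are unbounded in both directions. Then (9) gives $\Delta h=0$, and the rule is stable.

Otherwise choose $x$ so that $K$ is the positive quadrant. Then $c=0$, $r=x/t^b$ and
$$\varphi(p,n)=(n\,h(p),\;n^bg(p)),\qquad h,g>0 .$$
If $b<0$, we would always have $\bar r(P)>\bar r(p_o)$, contrary to (A3). So $b>0$.

The slopes now accumulate at $0$ and at $\infty$, so (9) shows that $h$ and $g$ are monotone in opposite directions. We may interchange $t$ and $x$ if we also replace $n$ by $n^b$. Hence the rule is stable if either $h$ or $g$ is constant. In the remaining case we may assume that

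*$h$ is non-increasing, $g$ is non-decreasing, and neither is constant.*

We must show that the rule is then (2).

### B.4 A limit with independent stable components

Let $\mathcal M$ be the set of laws of $\varphi(U,N)$, where $N$ is any positive random variable independent of $U$. It is closed under mixtures and under the maps $A_\lambda$. By (A3) it is also closed under convolution. This is a matrix-scaled version of weak stability (Misiewicz et al., 2005).

*Step 1: $h(U)$ and $g(U)$ have infinite means.* Suppose that $\mathrm E\,h(U)<\infty$. The average of $k$ independent copies of $h(U)$ then tends to a positive constant. This average is distributed as $h(U)$ times an independent factor. Taking characteristic functions of logarithms gives $|\mathrm E\,h(U)^{is}|=1$ for all real $s$. So $h$ is constant, a contradiction. The same argument applies to $g$.

*Step 2: $\mathcal M$ contains a law with independent components.* Let $k$ run through the powers of two. Let $(T_k,X_k)$ be the sum of $\varphi(p,1)$ over the points $p$ of a Poisson process of rate $k$ on $(0,1)$. Given that there is at least one point, an event of probability $1-e^{-k}$, this sum has a law in $\mathcal M$. In particular $X_k/T_k^b$ converges in law to $\bar r(U)$.

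Over the same points put
$$T_k'=1+\sum_{p<1/2}h(p),\qquad X_k'=1+\sum_{p>1/2}g(p).$$
These two variables are independent. By monotonicity, $T_k-T_k'$ and $X_k-X_k'$ are of order $k$ in probability. By Step 1, $T_k'/k$ and $X_k'/k$ tend to infinity in probability. Thus $T_k/T_k'\to1$ and $X_k/X_k'\to1$ in probability.

It follows that $\log X_k'-b\log T_k'$ is tight. By symmetrisation, independent terms with a tight sum are each tight after centring at a median. If $d_k$ is a median of $T_k$, then $(T_k/d_k,X_k/d_k^b)$ is therefore asymptotically tight in the open quadrant. The corresponding mixing variables $N$ are then tight in $(0,\infty)$. Along a subsequence we obtain a limit $(T,X)$ with independent components and law in $\mathcal M$.

*Step 3: $T$ and $X$ have all negative moments.* The variable $T_{2k}$ is the sum of two independent copies of $T_k$. By tightness there is $C>1$ with $d_{2k}\le Cd_k$ for all large $k$. For such $k$ and all $j\ge1$,
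$$\Pr(T_{2^jk}<C^{-j}d_{2^jk})\le\Pr(T_{2^jk}<d_k)\le\Pr(T_k<d_k)^{2^j}\le2^{-2^j}.$$
Hence $\Pr(T<C^{-j})\le2^{-2^j}$. The medians of $X_k$ are comparable to $d_k^b$, so the same argument applies to $X$.

*Step 4: $T$ and $X$ are strictly stable.* This step adapts an argument of Kotlarski (1967). For real $s,u$,
$$\mathrm E\,T^{is}\;\mathrm E\,X^{iu/b}=\mathrm E\,N^{i(s+u)}\;\mathrm E\{h(U)^{is}g(U)^{iu/b}\}.$$
Let $(\tilde T,\tilde X)$ be the sum of $j$ independent copies of $(T,X)$. It also has independent components and a law in $\mathcal M$, so it satisfies the same identity with another mixing variable.

Near the origin no factor vanishes, and division of the two identities gives $\psi_1(s)\psi_2(u)=\psi_3(s+u)$. Here $\psi_1(s)=\mathrm E\,\tilde T^{is}/\mathrm E\,T^{is}$, and all three functions are continuous and equal to one at zero. So they coincide near zero and are exponential there. Since $\psi_1(-s)=\overline{\psi_1(s)}$, there is $C_j>0$ with
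$$\mathrm E\,\tilde T^{is}=\mathrm E\,(C_jT)^{is}$$
for $s$ near zero.

By Step 3 both sides are analytic for $\operatorname{Im}s>0$ and continuous up to the real axis. By Schwarz reflection they agree everywhere. Thus $\tilde T\overset d=C_jT$ for each $j$, and $T$ is strictly stable. It is non-degenerate because $h$ is not constant. The same holds for $X$.

### B.5 Identification of the exceptional rule

The last step resembles the characterisation of the gamma law by Lukacs (1955). By Step 4, $\log T$ and $b^{-1}\log X$ have smooth positive densities $e^{f_1}$ and $e^{f_2}$ on $\mathbb R$. Write $(T,X)=\varphi(U,N)$ and
$$\nu=\log N,\qquad \rho=b^{-1}\log X-\log T=b^{-1}\log\bar r(U).$$
The variables $\nu$ and $\rho$ are independent. The variable $\rho$ has full support and is a continuous, strictly increasing function of $U$. So $\log h(U)=\eta(\rho)$ for a continuous non-increasing function $\eta$ on $\mathbb R$.

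The map from $(\nu,\rho)$ to $(\log T,b^{-1}\log X)=(\nu+\eta(\rho),\nu+\eta(\rho)+\rho)$ is a composition of shears and preserves Lebesgue measure. Hence $(\nu,\rho)$ has the continuous log density
$$f_1\{\nu+\eta(\rho)\}+f_2\{\nu+\eta(\rho)+\rho\}.$$
By independence this is a function of $\nu$ plus a function of $\rho$. Therefore
$$f_1'\{\nu+\eta(\rho)\}+f_2'\{\nu+\eta(\rho)+\rho\}\quad\text{does not depend on }\rho. \tag{10}$$

The monotone function $\eta$ is differentiable at almost every $\rho$. At such a point (10) gives
$$\eta'(\rho)f_1''(y)+\{1+\eta'(\rho)\}f_2''(y+\rho)=0\qquad\text{for all }y .$$
Neither $f_1''$ nor $f_2''$ vanishes identically, since $e^{f_1}$ and $e^{f_2}$ are integrable. So $\eta'(\rho)\ne-1$, and almost all translates of $f_2''$ are multiples of $f_1''$. By continuity all translates are. It follows that $f_1''$ and $f_2''$ are non-zero multiples of $e^{\zeta y}$, with the same real $\zeta$.

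If $\zeta=0$, then $T$ is log-normal. If $\zeta\ne0$, then $f_1(y)=c_0+c_1y+c_2e^{\zeta y}$, so $T^\zeta$ has a gamma law, and likewise $X^{\zeta/b}$. Since $\mathrm E\,T=\infty$, we must have $\zeta<0$.

Let $a$ be the index of $T$ and $\xi$ the shape parameter of $T^\zeta$. By (7) there is $C>0$ with
$$\frac{\Gamma(1+s/a)}{\Gamma(1+s)}=C^s\,\frac{\Gamma(\xi+s/|\zeta|)}{\Gamma(\xi)},$$
first for $s>0$ and then as meromorphic functions. The right side has no zeros, so inspection of $s=-1$ shows that $1/a$ is an integer $j\ge2$.

The poles of the left side are then the points $-i/j$, where $i\ge1$ is not divisible by $j$. The poles of the right side are equally spaced, which forces $j=2$. Comparing their positions gives $|\zeta|=1$ and $\xi=1/2$. The same argument for $X$ gives $|\zeta|/b=1$ and shape $1/2$.

Thus $b=1$. After rescaling $t$ and $x$, the variables $1/T$ and $1/X$ are independent $\chi^2(1)$, so $f_1'(y)=f_2'(y)=(e^{-y}-1)/2$. Now (10) says that $1/h+1/g$ is constant, and a common rescaling makes the constant one.

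Finally, $g/h$ is continuous and increasing, and
$$(g/h)(U)=X/T\overset d=\tan^2(\pi U/2).$$
Hence $g(p)/h(p)=\tan^2(\pi p/2)$. The two equations for $h$ and $g$ give $\varphi=\varphi_*$, so the rule is (2). ∎

## C Proof of Theorem 2

Let $X_n$ have law $F_n$, and let a prime denote an independent copy. Both directions rest on the relation
$$X_{n+n'}\overset d=e^{-\gamma n'}X_n+X'_{n'}, \tag{11}$$
familiar from generalised Mehler semigroups (Bogachev et al., 1996), and on the group law
$$(t,x)(t',x')=(t+t',\,e^{-\gamma t'}x+x'). \tag{12}$$

*Sufficiency.* The stochastic integrals in the theorem satisfy (11). The range of $F_n^{-1}$ is the interior of the support of $F_n$, so (11) shows that $P$ in (6) lies in $(0,1)$. The laws $F_n$ are weakly continuous in $n$. Since $F_n$ and $F_n^{-1}$ are continuous and monotone, they are jointly continuous in $n$ and their argument.

Rule (6) is the group law (12) in the coordinates $(n,F_n^{-1}(1-p))$. This gives (A1) and (A2), and (11) gives (A3).

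*Necessity.* The map $(p,n)\mapsto n$ is a homomorphism. By Lemma 1 it equals $t\circ\varphi$ for a non-zero homomorphism $t:G\to\mathbb R$. For either of the two possible groups, $t$ can be completed to coordinates $(t,x)$ with group law (12). Then $\varphi(p,n)=(n,q_n(p))$.

Local injectivity makes each $q_n$ strictly monotone, and by continuity the direction is the same for all $n$. Choosing the sign of $x$, we have $q_n(p)=F_n^{-1}(1-p)$, where $F_n$ is the law of $q_n(U)$. This proves (6), and (A3) gives (11).

It remains to find $L$. The laws $F_n$ are weakly continuous for $n>0$. Taking characteristic functions in (11), with $n=1$ and $n'\downarrow0$, shows that those of $X_{n'}$ tend to one near the origin. So $X_{n'}\to0$ in probability.

By (11), the laws of $e^{\gamma u}X_{u-s}$ for $0\le s<u$ form a consistent, weakly continuous system of increments. There is thus a càdlàg process $Y$ with $Y_0=0$ and independent increments $Y_u-Y_s$ of these laws (Sato, 1999, Theorems 9.7 and 11.5). Put
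$$V_u=e^{-\gamma u}Y_u,\qquad L_u=V_u+\gamma\int_0^uV_y\,dy .$$
For fixed $s$, the process $\tilde V_u=e^{-\gamma(s+u)}(Y_{s+u}-Y_s)$ has the same law as $V$ and is independent of the past. Direct substitution gives
$$L_{s+u}-L_s=\tilde V_u+\gamma\int_0^u\tilde V_y\,dy .$$
Hence $L$ is a Lévy process, and $V_n=\int_0^ne^{-\gamma(n-u)}dL_u$ has law $F_n$. ∎

## D Proof of Theorem 3

All probabilities refer to $\theta=0$. The log likelihood ratio of study $i$ is
$$\Lambda_i=\theta W_i(\tau_i)-\theta^2\tau_i/2 .$$
We have $\mathrm E\,e^{\Lambda_i}=1$, because $\tau_i$ is finite under both hypotheses.

Under (ii), $\sum\Lambda_i=\theta\ell-\theta^2\sum\tau_i/2$ and $P=2\{1-\Phi(\ell/\sqrt{\sum\tau_i})\}$. The Neyman–Pearson lemma gives (i).

Conversely, assume (i) and put $y_i=w_i^{1/a}H_a^{-1}(p_i)$. These variables are independent, with positive densities on $(0,\infty)$ and Laplace transforms $\exp(-w_is^a)$.

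Fix $\theta>0$. By the necessity part of the Neyman–Pearson lemma, $\sum\Lambda_i$ is almost surely at least its $(1-\alpha)$-quantile when $\sum y_i\le H_a^{-1}(\alpha)$, and at most that quantile otherwise. Apply this to all rational $\alpha$. Since $\sum y_i$ has no atoms, we obtain
$$\sum\Lambda_i=\psi\Big(\sum y_i\Big)\quad\text{almost surely}$$
for a non-increasing function $\psi$.

Fixing the data of the other studies shows that $\Lambda_i=f_i(y_i)$ almost surely, with $f_i$ monotone. Hence $\sum f_i(y_i)=\psi(\sum y_i)$ almost everywhere on $(0,\infty)^k$. The distributional derivative $\partial^2/\partial y_1\partial y_2$ gives $\psi''=0$. So the $f_i$ are affine with a common slope.

Using this for $\theta=1$ and $\theta=2$, we find constants with
$$\tau_i=c_i+d\,y_i,\qquad W_i(\tau_i)=c_i'+d'y_i .$$
Here $c_i\ge0$ and $d\ge0$ because $\tau_i\ge0$. The variable $y_i$ has no positive exponential moments. So $\mathrm E\,e^{\Lambda_i}=1$ requires $\theta^2d/2-\theta d'\ge0$ and
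$$\theta c_i'-\theta^2c_i/2=w_i\,(\theta^2d/2-\theta d')^a\qquad\text{for all }\theta>0 .$$

The right side is non-negative, so $c_i=0$. If $d=0$, then $\tau_i=0$ and $p_i$ could not be uniform. Thus $d>0$. Letting $\theta\to\infty$ gives $a=1/2$, and letting $\theta\downarrow0$ gives $d'=0$.

With $\ell=\sqrt{d/2}$ we now have $W_i(\tau_i)=w_i\ell$ and
$$\mathrm E\,e^{-s\tau_i}=\exp(-w_i\ell\sqrt{2s}).$$
So $\tau_i$ is at least the first passage time to $w_i\ell$ and has the same law. The two therefore coincide almost surely. Finally,
$$p_i=H_{1/2}(y_i/w_i^2)=2\{1-\Phi(w_i\ell/\sqrt{\tau_i})\},$$
which completes (ii). ∎
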